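\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\def \HH {{\mathcal H}}
\def \DD {{\mathcal D}}
\def \Aa {{\mathfrak A}}
\def \RR {{\mathbb R}}
\def \CC {{\mathbb C}}
\def \ZZ {{\mathbb Z}}
\def \Tr {\mathrm{Tr}\,}
\def \Ad {\mathrm{Ad}\,}
\def \Dom {\mathrm{Dom}\,}
\def \Hom {\mathrm{Hom}}
\def \id {\mathrm{id}}
\def \QED {\hspace*{\fill}Q.E.D.\medskip}
\def \Proof {\noindent{\it Proof:} }
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1:} {\sl #2}\par\medskip}

\title{\bf When and how fast\\ the boundary can be removed in CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, and at what rate, the vacuum of a boundary conformal net approaches a two-dimensional vacuum far from the boundary. No rationality is assumed. Both answers are read off from the boundary partition function. For a local boundary net, the limit exists if and only if the net is completely rational.
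\end{abstract}

\section{Introduction}\label{sec1}

A chiral conformal net $B$ on the time axis, local or not, gives rise to a boundary CFT (BCFT) on the halfspace $x>0$ \cite{LR04}. A double cone $O=I\times J$ is specified by two intervals $J<I$ of times $t\mp x$. If $K$ is the gap between them and $L$ is their convex hull, its algebra is
\begin{equation}\label{relcomm}
B_+(O)=B(K)'\cap B(L).
\end{equation}

Longo and Rehren \cite{LR09} studied the case where $B$ extends a completely rational net $A$. They recovered from $B_+$ a CFT on the whole Minkowski plane, with vacuum state $\omega_{2D}$. They also proved a cluster theorem. Let $\omega_x$ be the state on $B_+(O)$ obtained by shifting the observables a distance $x$ away from the boundary and evaluating in the BCFT vacuum $\omega$. Then $\omega_x(b)\to\omega_{2D}(b)$ whenever $b$ is a product of chiral observables and charged intertwiners. They suggested that their reconstruction should extend beyond rational theories, and that the convergence should admit a quantitative estimate.

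We answer both questions for theories with a stress-energy tensor, under the assumptions (a)--(c) of Sect.~\ref{sec3}. These hold for every conformal net, for all the extensions in \cite{LR09} with $A$ diffeomorphism covariant, and also for extensions of infinite index such as those in Sect.~\ref{sec2}. Let $c$ be the central charge, and put
\begin{equation}\label{ZF}
Z(t)=\Tr e^{-t(L_0-c/24)},\qquad F(\ell)=e^{-c\ell/12}\,Z(2\pi^2/\ell),
\end{equation}
where the trace is over the Hilbert space of $B$. We show that $F$ is the Laplace transform of a positive measure on $[0,\infty)$:
\begin{equation}\label{nu}
F(\ell)=\int e^{-\ell E}\,d\nu(E).
\end{equation}
Let $Z_0=\nu(\{0\})$, and let $E_1$ be the bottom of the support of $\nu-Z_0\delta_0$. Our main result (Thm.~3) is the following alternative.

If $Z_0>0$, then $\omega_x$ converges {\em in norm} on the whole von Neumann algebra $B_+(O)$, and
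\begin{equation}\label{main}
\Vert\omega_x-\omega_{2D}\Vert\;\leq\;\big(F(\ell_x)/Z_0-1\big)^{1/2}\;=\;O(x^{-E_1}).
\end{equation}
Here $\ell_x=2\log x+O(1)$ is the conformal distance between $I+x$ and $J-x$. The exponent $E_1$ cannot be improved. If $Z_0=0$, the states $\omega_x$ do not converge pointwise on $B_+(O)$ along any sequence $x_n\to\infty$.

For an arbitrary conformal net $B=A$, with two-interval index $\mu_A\leq\infty$, we find
\begin{equation}\label{mu}
Z_0=\lim_{t\searrow0}\,e^{-\pi^2c/6t}\;\Tr e^{-tL_0}=\mu_A^{-1/2}.
\end{equation}
In this case complete rationality is therefore necessary, as well as sufficient, for the cluster theorem to hold on the whole algebra.

The 2D theory itself exists in both cases (Thm.~1). Its vacuum is in general a weight of total mass $1/Z_0$. Relative to this weight the BCFT vacuum is represented by a vector of the 2D Hilbert space, whose squared norm is exactly $F(\ell)$ (Thm.~2). This is an operator algebraic form of Cardy's condition on boundary states \cite{C}, and $Z_0$ is the square of the boundary degeneracy of \cite{AL}.

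\medskip

The rational theory has been completed by the converse construction, adding a boundary \cite{CKL,BKL}. Beyond rationality, the closest work is by Gui \cite{Gui}. For any conformal net $B=A$ he constructs a 2D net, possibly without a vacuum, by Connes fusion. He proves more about it than we do, including Haag duality on the cylinder, and leaves the case of general nonlocal $B$ open. Thm.~1 gives a construction by a different method that applies to nonlocal $B$. The weight it provides is what makes the cluster limit accessible.

On the quantitative side, Xu \cite{Xu} has bounded the mutual information of $A(I)$ and $A(J)$ by the vacuum character; see also \cite{Jia}. He uses the $L^2$-nuclearity identity of Buchholz, D'Antoni and Longo \cite{BDL} and the trace class theorem of Henriques and Tener \cite{HT}, on both of which we rely as well. His bound controls the cluster limit on the chiral subalgebra $A(I)\vee A(J)$. The charged observables, which in general determine the rate, lie outside this subalgebra. Product states with geometric modular action, and the appearance of $\mu_A$ in their spatial derivatives, go back to \cite{LX,KL}. Fixing a universal constant by additivity in $c$ and a single example is a device also used in \cite{Xu}. Formula (\ref{mu}) was obtained in \cite{KL} for completely rational nets whose characters are assumed to be modular. To our knowledge it is new without that assumption.

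\medskip

Sect.~\ref{sec2} evaluates the result in examples. We construct the 2D theory in Sect.~\ref{sec3} and the boundary state in Sect.~\ref{sec4}, and take the limit in Sect.~\ref{sec5}. Two appendices verify the assumptions and compute $\nu$ for completely rational $B=A$.

\section{Examples}\label{sec2}

Put $\Pi(\ell)=\prod_{n\geq1}(1-e^{-2n\ell})^{-1}$. For the $U(1)$ current net, the transformation law of Dedekind's function gives
\[
F(\ell)=(\pi/\ell)^{1/2}\,\Pi(\ell),\qquad Z_0=0,\qquad E_1=0.
\]
The boundary cannot be removed. This is compatible with the computation in \cite[Sect.~2]{LR09}, where the expectation value of a Weyl operator $W(qf)$ with charges $\pm q$ in $I$ and $J$ tends to $0$ for $q\neq0$. That limit is discontinuous at $q=0$, so it does not come from a normal state.

Now adjoin to the current a charged field of charge $R>0$. The resulting net $B$ lives on the sum of the sectors with charges in $R\ZZ$. It has infinite index over the current net and is in general nonlocal. Poisson summation gives
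\[
F(\ell)=R^{-1}\,\Pi(\ell)\sum_{m\in\ZZ}e^{-\ell m^2/R^2},\qquad Z_0=R^{-1},\qquad E_1=\min(R^{-2},2).
\]
Here the boundary can be removed for every $R$, and $\Vert\omega_x-\omega_{2D}\Vert$ has the exact order $x^{-E_1}$.

For the Virasoro net with $c>1$ one finds
\[
F(\ell)\sim\mathrm{const}\cdot\ell^{-3/2}\,e^{-(c-1)\ell/12},\qquad Z_0=0,\qquad E_1=(c-1)/12,
\]
which is the threshold of the spectrum of Liouville theory. By Thm.~3(iv), not even a rescaling of $\omega_x$ recovers the vacuum weight.

For a completely rational net $B=A$, the exponent $E_1$ is twice the lowest nonzero conformal energy occurring in any sector (App.~\ref{appB}). In the Ising model the exact order is thus $x^{-1/8}$, while on the chiral subalgebra the distance is $O(x^{-4})$.

\section{The 2D theory and its vacuum weight}\label{sec3}

We use the coordinate $\theta$ on the universal cover of the circle. The time axis is $t=\tan(\theta/2)$, $|\theta|<\pi$, and intervals have length less than $2\pi$. Let $\DD$ be the group of increasing diffeomorphisms commuting with $\theta\mapsto\theta+2\pi$, and let $G\subset\DD$ be the covering of the M\"obius group. We consider an isotonous net $I\mapsto B(I)$ of von Neumann algebras on $\HH$ with the following properties.

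\begin{itemize}
\item[(a)] $\HH$ is a direct sum of unitary lowest weight Virasoro modules of central charge $c>0$. If $U$ is the associated projective representation of $\DD$, then $\alpha_\gamma=\Ad U(\gamma)$ maps $B(I)$ onto $B(\gamma I)$. It is trivial on $B(I)$ if $\gamma$ is trivial on $I$, and $U(\gamma)\in B(I)$ if $\gamma$ is trivial outside $I+2\pi\ZZ$.
\item[(b)] The $G$-invariant vectors are the multiples of a unit vector $\Omega$. It is cyclic and separating for each $B(I)$, with modular group $\Delta_I^{it}=U(\delta_I(-2\pi t))$, where $\delta_I$ are the dilations of $I$.
\item[(c)] $\Tr e^{-tL_0}<\infty$ for all $t>0$.
\end{itemize}

By (b), the algebras $B(I)$ are type III factors \cite{DLR}. We write $\omega=(\Omega,\cdot\,\Omega)$. The stress-energy tensor is normalized so that $e^{iT(f)}$ implements the flow $\exp f$ of the vector field $f$, and $T(1)=L_0$.

Let $L'$ be the arc complementary to $L$. By (a), the restrictions of $\alpha_\gamma$ to $B(K)$, to $B(L)'$ and to $B_+(O)$ depend only on the restrictions of $\gamma$ to $K$, to $L'$ and to $I\cup J$, respectively. For the last statement, note that a diffeomorphism trivial on $I\cup J$ is the product of one supported in $\overline K$ and one supported in $\overline{L'}$.

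The conformal distance $\ell(I,J)$ of two arcs with disjoint closures is the hyperbolic distance of the geodesics of the disc that have the same endpoints. On the time axis,
\begin{equation}\label{dist}
\sinh^2\big(\ell(I,J)/2\big)=\frac{|K|\,|L|}{|I|\,|J|}.
\end{equation}
We need two identities from \cite[Sects.~2, 3]{BDL}. They hold in every positive-energy representation of $G$, with $\Delta_I$ defined through the dilations:
\begin{align}
\Delta_L^{1/4}\Delta_K^{-1/4}&\subset u_1\,e^{-\ell(K,L')L_0}\,u_2\qquad(u_1,u_2\hbox{ unitary}),\label{bdl1}\\
\Delta_{(-1,1)}^{1/4}\,U(\rho_s)\,\Delta_{(-1,1)}^{-1/4}&\subset e^{-sL_0}\qquad(\rho_s(v)=e^{-s}v,\ s\geq0).\label{bdl2}
\end{align}
In both cases the domain of the left side is a core for its last factor. The following consequence is essentially contained in \cite{BDL,Xu}.

\statement{Lemma 1}{The algebra $B(K)\vee B(L)'$ is canonically isomorphic to $B(K)\otimes B(L)'$. Let $\Xi$ and $\Delta_\xi$ be the GNS vector and the modular operator of the product $\xi$ of the two vacuum states. Then there is a vector $Y$ such that, on this algebra,
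\[
\omega(n)=(Y,\Delta_\xi^{1/4}n\,\Xi),\qquad\Vert Y\Vert^2=\Tr e^{-2\ell(K,L')L_0}.
\]}

\Proof For $b\in B(K)$ and $b'\in B(L)'$, with $J_L$ the modular conjugation of $B(L)$,
\[
\omega(b'b)=\big(J_L\Delta_L^{-1/4}b'\Omega\,,\,(\Delta_L^{1/4}\Delta_K^{-1/4})\,\Delta_K^{1/4}b\,\Omega\big).
\]
By (\ref{bdl1}) and (c), this is a Hilbert--Schmidt bilinear form in $\Delta_K^{1/4}b\,\Omega$ and $\Delta_L^{-1/4}b'\Omega$, of the stated norm. Hence $\omega$ extends to a normal state of the factor $B(K)\otimes B(L)'$. Since $\Omega$ is cyclic, the isomorphism follows. \QED

We now fix four arcs $Q_j=(\theta_j,\theta_{j+1})$, where $\theta_j=j\pi/2$ and $j=0,\dots,3$. Let $M$ be the algebra (\ref{relcomm}) for $J=Q_0$, $K=Q_1$, $I=Q_2$, so that $L'=Q_3$. By Lemma~1, $M'=B(K)\vee B(L)'$ is a type III factor. So is $M$, and both are in standard form on $\HH$.

A {\em frame} is a smooth vector field $f$ on the circle that vanishes only at the $\theta_j$, with $f'(\theta_j)=(-1)^j$. On each arc there is an increasing diffeomorphism $u_j$ from $\overline{Q_j}$ onto the arc $[0,\infty]$ of the projective line such that $f=(-1)^ju_j\,\partial/\partial u_j$. It is unique up to a factor. We say that $\gamma$ {\em straightens} $f$ on $Q_j$ if $\tan(\gamma/2)$ is a M\"obius function of $u_j$ there.

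Let $\xi_f$ be the product state on $M'$ whose two factors are of the form $\omega\circ\alpha_\gamma$, with $\gamma$ straightening $f$ on $Q_1$ and on $Q_3$, respectively. By (b), its modular group is $\Ad e^{2\pi itT(f)}$. Connes' theorem on spatial derivatives \cite{Co} therefore provides a unique faithful normal semifinite weight on $M$ whose spatial derivative with respect to $\xi_f$ is $e^{-2\pi T(f)}$.

For the standard frame $f_0=\frac12\sin2\theta$ we write $\xi=\xi_{f_0}$, and we call this weight the {\em vacuum weight} $\varphi$:
\begin{equation}\label{phi}
d\varphi/d\xi=D:=e^{-2\pi T(f_0)}.
\end{equation}
Its GNS space, GNS map, modular operator and modular conjugation are denoted by $\HH_{2D}$, $\Lambda$, $\Delta$ and $J_\varphi$. We put
\[
\Aa=\{b\in M:\ \varphi(b^*b+bb^*)<\infty\}.
\]

On both $Q_0$ and $Q_2$ we use the coordinates $u=\tan\theta\in(0,\infty)$ and $v=(u-1)/(u+1)\in(-1,1)$. A {\em chart} of $O=I\times J$ is a pair $p=(p_1,p_2)$ of M\"obius maps from $(-1,1)$ onto $I$ and $J$. It defines an isomorphism $\beta_p=\alpha_\gamma:M\to B_+(O)$, where $\gamma$ is given by $p_1(v)$ on $Q_2$ and by $p_2(v)$ on $Q_0$. In the same way, the semigroup $\Sigma\subset G\times G$ of pairs of M\"obius maps taking $(-1,1)$ into itself acts by endomorphisms $\beta_g$ of $M$. One has $\beta_p\beta_g=\beta_{pg}$.

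In the coordinate $u$, each factor of $\Sigma$ is generated by the dilations and by the maps
\[
\tau_a:u\mapsto u+a,\qquad\tau'_a:1/u\mapsto1/u+a\qquad(a\geq0).
\]
The modular group of $\varphi$ is the simultaneous dilation $u\mapsto e^{-2\pi t}u$ on both arcs.

\statement{Proposition 1}{If $g\in\Sigma$ and $y\in M$ is positive with $\varphi(y)<\infty$, then $\varphi(\beta_g(y))=\varphi(y)$.}

\Proof The operators $\frac12L_0+\frac c{16}$ and $\frac12L_{\pm2}$ generate a positive-energy representation of $G$ on $\HH$. It acts by M\"obius maps of $u=\tan\theta$, and its dilations are the $D^{it}$. Let $V=V(a)$ be its unitary for $\tau_a$ or $\tau'_a$, with $a>0$. On $M$, $\Ad V$ is $\beta_{(\tau_a,\tau_a)}$ or $\beta_{(\tau'_a,\tau'_a)}$. By positivity of the energy, the relation $D^{it}V(a)=V(e^{\mp2\pi t}a)D^{it}$ can be continued to $t=-i/2$. Thus $V$ preserves $\Dom D^{1/2}$, and on this domain
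\begin{equation}\label{DV}
D^{1/2}V\eta=V^{-1}D^{1/2}\eta.
\end{equation}

On the other hand, $\Ad V^*$ maps each tensor factor of $M'$ into itself by a M\"obius map of $u$. It therefore preserves $\xi$, and by (b) the GNS vector $\Xi$ of $\xi$ is cyclic for its range. So $V_0\,n\Xi=V^*nV\,\Xi$ defines a unitary $V_0$.

Suppose $\eta\in\HH$ is such that $R_\eta:n\Xi\mapsto n\eta$ is bounded. Then $R_\eta R_\eta^*\in M$, and $\varphi(R_\eta R_\eta^*)=\Vert D^{1/2}\eta\Vert^2$, with the value $\infty$ off the domain \cite{Co}. Every positive element of $M$ is of this form, because the representations of $M'$ on $\HH$ and on its GNS space are unitarily equivalent. Since $R_{V\eta}=VR_\eta V_0$, (\ref{DV}) proves the claim for $(\tau_a,\tau_a)$ and $(\tau'_a,\tau'_a)$.

A pair $d$ of dilations gives an automorphism of the factor $M$ that commutes with the modular group. Hence $\varphi\circ\beta_d=\chi(d)\varphi$ for a character $\chi$. Conjugating with $d$, we obtain the claim for $(\tau_a,\tau_b)$ whenever $a,b>0$. By lower semicontinuity, $(\tau_a,1)$ and $(1,\tau_a)$ do not increase $\varphi$. Their product preserves its finite values, so both do. The same applies to $\tau'_a$. Finally, $\tau_a\tau'_a$ equals a product $\tau'_b\,\delta\,\tau_b$, where $b=a/(1+a^2)$ and $\delta$ is the dilation by $(1+a^2)^2$. Hence $\chi=1$. \QED

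Fix a reference double cone $O_0=I_0\times J_0$ in the halfspace. We identify $B_+(O_0)$ with $M$ through the affine chart $p_0$, and use the corresponding affine lightcone coordinates on the whole plane.

\statement{Theorem 1}{There is a positive-energy unitary representation $W$ of $G\times G$ on $\HH_{2D}$ such that $W(g)\Lambda(b)=\Lambda(\beta_g(b))$ for $g\in\Sigma$ and $b\in\Aa$. The algebras
\[
B_{2D}(gO_0)=W(g)\,M\,W(g)^*\qquad(g\hbox{ a pair of affine maps})
\]
form a covariant, isotonous and local net on the plane, which agrees with $B_+$ inside $O_0$. There is a nonzero $W$-invariant vector if and only if $\varphi(1)<\infty$. In that case every invariant vector is a multiple of $\Lambda(1)$.}

\Proof By Prop.~1, the formula defines a semigroup of isometries with $W(g)b=\beta_g(b)W(g)$. It is weakly continuous because $\Lambda$ is closed, and therefore strongly continuous. The dilations are represented by unitaries, and $\Delta^{it}$ is among them.

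Let $W(a)$ represent $\tau_a$ in one of the two factors, so that $\Delta^{it}W(a)=W(e^{-2\pi t}a)\Delta^{it}$. Suppose $\eta$ is orthogonal to the range of $W(a)$. For $b\in\Aa$, the function $(\eta,\Delta^{it}W(a)\Lambda(b))$ vanishes for $t\leq0$ and continues analytically to a strip. So it vanishes for all $t$. Then $\eta$ is orthogonal to the range of $W(a')$ for every $a'>0$, and $\eta=0$. Thus $W(a)$ is unitary.

Moreover, $W(a)$ maps the standard real subspace of $\varphi$ into itself. Therefore $\Delta^{it}W(a)\Delta^{-it}$ has a bounded continuation to $-\frac12\leq\mathrm{Im}\,t\leq0$, with value $J_\varphi W(a)J_\varphi$ at $t=-i/2$ \cite{L08}. This says that the generator of $W(a)$ is positive and that $J_\varphi W(a)J_\varphi=W(a)^*$. The same arguments apply to $\tau'_a$, with the opposite sign of the generator.

Take an interior point $s$ of $\Sigma$, and put $W(g)=W(gs)W(s)^{-1}$ for $g$ near $1$. This is unchanged if $s$ is replaced by an element of $s\Sigma$. It is then also unchanged if $s$ is replaced by a nearby point $s'$, because $s\Sigma$ meets $s'\Sigma$. Taking $s'=hs$ gives $W(g)W(h)=W(gh)$ near $1$. So $W$ extends to the simply connected group $G\times G$.

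If $O=gO_0\subset O_0$, then $B_{2D}(O)=\beta_g(M)=B_+(O)$. As in \cite{LR09}, isotony and locality follow by moving two given double cones into $O_0$. Covariance holds because the connected stabilizer of $O_0$ normalizes $M$. In particular, an element of $M$ that commutes with $W$ also lies in $B_{2D}(O)$ for some $O$ spacelike to $O_0$. It is therefore central, hence a scalar.

Let $\eta\neq0$ be invariant, and let $e'\in M'$ project onto $\overline{M\eta}$. This subspace is invariant under $W(\Sigma)$, and hence under all of $W$ by positivity of the energy. Since $J_\varphi$ normalizes $W(G\times G)$, the projection $J_\varphi e'J_\varphi\in M$ commutes with $W$. So $e'=1$, and $\eta$ is cyclic. Applied to $J_\varphi\eta$, this shows that $\eta$ is also separating.

If $y$ is in the centralizer of $\varphi$, then $y\eta$ is fixed by $\Delta^{it}$. By Mautner's lemma it is fixed by $W$. Hence $\beta_g(y)=y$ for all $g\in\Sigma$, and $y$ is a scalar. The vector state of $\eta$ is invariant under the modular group, so by the Pedersen--Takesaki theorem \cite{Tak} it is a multiple of $\varphi$. Thus $\varphi(1)<\infty$.

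Conversely, if $\varphi(1)<\infty$, then $\Lambda(1)$ is invariant. The centralizer is then trivial, and by the mean ergodic theorem $\Delta^{it}$ fixes only the multiples of $\Lambda(1)$. \QED

When $\varphi(1)<\infty$ we put $\omega_{2D}=\varphi/\varphi(1)$. To compare with \cite{LR09}, let $A\subset B$ be a relatively local conformal subnet containing the stress-energy tensor. Let $N=A(Q_0)\vee A(Q_2)\subset M$, and let $\xi_N$ be the product of the vacuum states on $N$ in the coordinate $u$.

\statement{Proposition 2}{(i) If $\varphi(1)<\infty$, then $\omega_{2D}=\xi_N\circ\mu$ for a faithful normal conditional expectation $\mu:M\to N$. Conversely, if $N\subset M$ is irreducible and admits such an expectation, then $\varphi(1)<\infty$.\\[1mm]
(ii) If $B=A$, then $\varphi(1)^2=\mu_A$, the value $\infty$ included.}

\Proof (i) The modular group of $\varphi$ restricts on the factor $N$ to that of $\xi_N$. If $\varphi$ is finite, Takesaki's theorem gives $\mu$, and $\varphi|_N$ is a multiple of $\xi_N$.

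In the converse situation $\mu$ is unique, so $\xi_N\circ\mu$ is invariant under the modular group of $\varphi$. Its Pedersen--Takesaki derivative with respect to $\varphi$ commutes with $N$, because the two modular groups agree there. Hence this derivative is a scalar.

(ii) Suppose $\varphi(1)<\infty$. The rotation by $\pi/2$ takes $M$ to $N'$, $\xi$ to $\xi_N$, and $D$ to $D^{-1}$. It therefore takes $\varphi$ to a weight $\tilde\varphi$ on $N'$ of the same mass, with $d\xi_N/d\tilde\varphi=D$. For the dual operator valued weight $\mu^{-1}:N'\to M'$ \cite{Ko} we have
\[
D=\varphi(1)\,\frac{d(\xi_N\circ\mu)}{d\xi}=\varphi(1)\,\frac{d\xi_N}{d(\xi\circ\mu^{-1})}.
\]
So $\xi\circ\mu^{-1}=\varphi(1)\tilde\varphi$, and the index of $\mu$ is $\mu^{-1}(1)=\varphi(1)^2$. In particular $\mu_A<\infty$.

A split conformal net with $\mu_A<\infty$ is completely rational \cite{LX}, and then $N\subset M$ is irreducible \cite{KLM}. So the index just computed is $\mu_A$. By (i), these facts also show that $\mu_A<\infty$ implies $\varphi(1)<\infty$. \QED

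In the setting of \cite{LR09}, $N\subset M$ is irreducible with finite index \cite{LR04}. Hence $\omega_{2D}$ is the extended split state used there. The geometric maps of \cite{LR09} agree with ours on $N$. The two therefore differ by an element of the finite group of automorphisms of $M$ fixing $N$, and by continuity they coincide. So Thm.~1 reproduces the 2D net of \cite{LR09}, and the shifts considered below are the same as theirs.

\section{The boundary state}\label{sec4}

This section is devoted to the following result.

\statement{Theorem 2}{For every chart $p$ of a double cone $I\times J$ there is a unique vector $\Psi_p\in\HH_{2D}$ such that
\begin{equation}\label{bstate}
\omega(\beta_p(b))=\big(\Psi_p\,,\,\Delta^{1/4}\Lambda(b)\big)\qquad(b\in\Aa).
\end{equation}
Its norm is given by $\Vert\Psi_p\Vert^2=F(\ell(I,J))$.}

Lemma~1 is a statement of this kind for the commutant $M'$. We transfer it to $M$ with the operator $D^{1/4}$. The abstract part of the transfer rests on the fact that $R^*R$ and $RR^*$ have the same $L^2$ norm.

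\statement{Lemma 2}{Let $M$ be in standard form on $\HH$, let $\varphi$ be a faithful normal semifinite weight on $M$ and $\xi$ a faithful normal state on $M'$, and put $D=d\varphi/d\xi$. Suppose that $\zeta\in\HH$ satisfies $(\zeta,n\zeta)=(Y,\Delta_\xi^{1/4}n\,\Xi)$ for all $n\in M'$ and some vector $Y$.\\[1mm]
(i) If $\varphi(1)<\infty$, then $\zeta\in\Dom D^{1/4}$.\\[1mm]
(ii) If $\zeta\in\Dom D^{1/4}$ and $\eta=D^{1/4}\zeta$, there is a vector $\Psi$ with $\Vert\Psi\Vert=\Vert Y\Vert$ such that $(\eta,b\eta)=(\Psi,\Delta^{1/4}\Lambda(b))$ for all $b\in\Aa$.}

\Proof We identify $\HH$ with Haagerup's space $L^2(M)$, on which $M'$ acts by right multiplication \cite{Te}. Let $h$ and $k$ be the densities of $\varphi$ and $\xi$. They are affiliated with the continuous core of $M$, and $D^{it}\zeta=h^{it}\zeta k^{-it}$.

The hypothesis says that $\zeta^*\zeta=k^{1/4}Yk^{1/4}$, and $Y\geq0$ because the natural cone is self-dual. Comparing the polar decompositions of $\zeta$ and $Y^{1/2}k^{1/4}$, we get
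\[
\zeta=Rk^{1/4},\qquad R\in L^4(M),\qquad R^*R=Y.
\]

(i) If $h\in L^1(M)$, then $z\mapsto h^zRk^{1/4-z}\in L^2(M)$ continues $D^{it}\zeta$ analytically to the strip $0\leq\mathrm{Re}\,z\leq\frac14$.

(ii) Let $e_m$ and $e'_m$ be the spectral projections of $h$ and $k$ for $[1/m,m]$. Consider the identity
\[
e_m(D^{it}\zeta)e'_n=(e_mh^{it})\,\zeta\,(k^{-it}e'_n).
\]
Both sides continue analytically in the weak $L^2$ space of the core, a Banach space that contains $L^2(M)$. This gives $e_m\eta e'_n=(e_mh^{1/4})Re'_n$. Letting $n\to\infty$, we obtain $e_m\eta=(e_mh^{1/4})R$ for all $m$. Hence $R$ maps $\Dom\eta\cap\Dom R$ into $\Dom h^{1/4}$, and $\eta=h^{1/4}R$ on this domain.

If $\varphi(y^*y)<\infty$, the closure $[yh^{1/4}]$ lies in $L^4(M)$, and $[yh^{1/4}]^*[yh^{1/4}]=\Delta^{1/4}\Lambda(y^*y)$ \cite{Te,GL}. The measurable operators $y\eta$ and $[yh^{1/4}]R$ agree on the domain of a measurable operator, so they are equal. Thus
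\[
(\eta,y^*y\,\eta)=\big(RR^*,\Delta^{1/4}\Lambda(y^*y)\big).
\]
By polarization, the claim holds with $\Psi=RR^*$ for all products of two elements of $\Aa$. A general $b\in\Aa$ is the strong limit of a bounded net of sums of such products, with convergence of $\Lambda(b)$ in the graph norm of $\Delta^{1/2}$ \cite[Sect.~VI.1]{Tak}. Finally, $\Vert RR^*\Vert_2=\Vert R^*R\Vert_2$. \QED

We turn to the geometric part. Fix $\ell>0$ and put $\ell'=\pi^2/\ell$. The two strips
\[
S_0=\{0<\mathrm{Im}\,w<\ell\},\qquad S_1=\{0<\mathrm{Re}\,w<\pi\}
\]
intersect in the rectangle with corners $w_0=0$, $w_1=\pi$, $w_2=\pi+i\ell$, $w_3=i\ell$. Indices are taken mod $4$, and $a_j=|w_{j+1}-w_j|$.

Choose increasing diffeomorphisms $u_j:\overline{Q_j}\to[0,\infty]$ that equal $(\theta-\theta_j)/a_j$ near $\theta_j$ and $a_j/(\theta_{j+1}-\theta)$ near $\theta_{j+1}$. They define a frame $f$, which equals $(-1)^j(\theta-\theta_j)$ near $\theta_j$. For $-\pi/2\leq\mathrm{Im}\,z\leq0$ define a closed curve by
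\begin{equation}\label{curve}
P_z(\theta)=w_j+\tfrac2\pi\,(w_{j+1}-w_j)\arctan\big(\lambda_j(z)\,u_j(\theta)\big)\qquad(\theta\in Q_j),
\end{equation}
where $\lambda_j(z)=e^z$ for even $j$ and $\lambda_j(z)=-ie^{-z}$ for odd $j$. These curves have the following properties.

\begin{itemize}
\item For real $t$, one has $P_{z+t}=P_z\circ\exp(tf)$.
\item The function $\arctan$ maps the fourth quadrant onto a half-strip. So the $j$-th piece of $P_z$ lies in the closed half-strip erected outwards on the $j$-th side of the rectangle. It is that side if $\lambda_j=1$, and it is the remaining boundary of the half-strip if $\lambda_j=-i$. Thus $P_0$ runs counterclockwise around $S_0$, and $P_{-i\pi/2}$ runs counterclockwise around $S_1$.
\item Since $\lambda_{j-1}\lambda_j=-i$, on {\em both} sides of $\theta_j$ one has
\begin{equation}\label{corner}
P_z(\theta)=w_j+\tfrac2\pi\,i^j\lambda_j(z)\,(\theta-\theta_j)+O(|\theta-\theta_j|^3).
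\end{equation}
\end{itemize}

Composing $P_0$ and $P_{-i\pi/2}$ with the Riemann maps of $S_0$ and $S_1$ onto the disc, we get two diffeomorphisms $\gamma_0$ and $\gamma_1$ of the circle. They are $C^2$ by (\ref{corner}), and smooth on each $\overline{Q_j}$.

The Riemann maps are M\"obius functions of $e^{\pi w/\ell}$ and $e^{iw}$, and $e^{2i\arctan y}=(1+iy)/(1-iy)$. Hence $\gamma_0$ straightens $f$ on $Q_1$ and $Q_3$, and $\gamma_1$ straightens $f$ on $Q_0$ and $Q_2$. Segments crossing a strip at right angles are geodesics, so
\begin{equation}\label{dual}
\ell(\gamma_0Q_1,\gamma_0Q_3)=\ell',\qquad\ell(\gamma_1Q_0,\gamma_1Q_2)=\ell.
\end{equation}

Both diffeomorphisms are of Sobolev class $H^s$ for $3<s<\frac72$. On the Virasoro vacuum module $\HH_c\subset\HH$, the projective representation $U$ extends continuously to this class \cite{CDIT}. We may therefore define, up to phases, the unit vectors
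\[
\zeta_k=U(\gamma_k)^*\Omega\in\HH_c\qquad(k=0,1).
\]
An $H^s$ function supported in a closed arc is a limit of smooth functions supported in that arc. So $\gamma_k$ can be approximated by smooth diffeomorphisms that agree with it on a prescribed pair of opposite arcs. Hence the state of $\zeta_0$ on $M'$ is $\omega\circ\alpha_{\gamma_0}$, and the state of $\zeta_1$ on $M$ is $\omega\circ\alpha_{\gamma_1}$, where these isomorphisms are defined through any such smooth approximant.

By Lemma~1 and (\ref{dual}), $\zeta_0$ satisfies the hypothesis of Lemma~2 for the state $\xi_f$, with
\begin{equation}\label{Y}
\Vert Y\Vert^2=\Tr e^{-2\ell'L_0}.
\end{equation}

To match the weights, fix $\hat\gamma\in\DD$ that preserves the four arcs and satisfies $u_j\circ\hat\gamma=\tan$ on $Q_0$ and $Q_2$. Put $\varphi_f=\varphi\circ\alpha_{\hat\gamma}^{-1}$. Its modular group is $\Ad e^{-2\pi itT(f)}$. Since $M$ is a factor,
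\begin{equation}\label{kappa}
D_f:=d\varphi_f/d\xi_f=\kappa\,e^{-2\pi T(f)}
\end{equation}
for some constant $\kappa>0$.

\statement{Lemma 3}{The vector $\zeta_0$ lies in $\Dom D_f^{1/4}$, and $D_f^{1/4}\zeta_0=C\zeta_1$ for a constant $C\neq0$.}

\Proof By (\ref{kappa}), both assertions concern only the operator $e^{-\pi T(f)/2}$ on $\HH_c$. Under the embedding $\HH_{c_1+c_2}\subset\HH_{c_1}\otimes\HH_{c_2}$, this operator and the vectors $\zeta_k$ factorize. So the first assertion holds for $c_1+c_2$ if and only if it holds for both $c_1$ and $c_2$. Once the first is known, the same is true of the second.

Every central charge in $[1,\infty)$ occurs. Adding a suitable one to $c$, we reach a multiple of $8$. It therefore suffices to prove the first assertion for $c=8$ and the second for $c=\frac12$.

For $c=8$, take the $E_8$ lattice net, which has $\mu_A=1$ \cite{DX}. By Prop.~2, $\varphi_f$ is finite, and Lemma~2(i) applies.

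For $c=\frac12$, take the real free fermion. Its field $\psi(\phi)$ is a bounded linear function of the antiperiodic $L^2$ half-density $\phi$, and it transforms covariantly under diffeomorphisms. Up to a factor, $\Omega$ is the only vector annihilated by $\psi(\phi)$ for all $\phi$ in the Hardy space of the disc. So $\zeta_k$ is characterized in the same way by the pullbacks of the Hardy space of $S_k$, under $P_0$ or $P_{-i\pi/2}$.

Let $r(w)=1/(w-w_*)$, with $w_*\notin\overline{S_0}\cup\overline{S_1}$. These functions are total in both Hardy spaces, because $w_*$ ranges over open sets on both sides of either strip. Put
\[
\phi_z=(r\circ P_z)\,(\partial_\theta P_z)^{1/2},
\]
with the square root continued from $z=0$. By (\ref{corner}), the square root stays continuous across the points $\theta_j$. Thus $\phi_{-i\pi/2}$ is the pullback of $r(w)\,dw^{1/2}$ from $S_1$.

In the variable $y=\log u_j$, the restriction of $\phi_z$ to $Q_j$ is the translate by $\pm z$ of a fixed function that is holomorphic on a strip of width $\pi/2$. This function decays exponentially at both ends. Its only singularity is at the boundary point $y_0$ where the curve passes through $\infty$, and there it is
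\[
O\big(|y-y_0|^{-1/2}\,|\log|y-y_0||^{-1}\big).
\]
It therefore belongs to the Hardy space of that strip. Hence $z\mapsto\phi_z\in L^2$ is continuous for $-\pi/2\leq\mathrm{Im}\,z\leq0$ and analytic in the interior.

By the first assertion, the vector $\psi(\phi_z)\,e^{-izT(f)}\zeta_0$ depends on $z$ in the same way. For real $z$ it equals $e^{-izT(f)}\psi(\phi_0)\zeta_0=0$. So it also vanishes at $z=-i\pi/2$. By the characterization of $\zeta_1$, the vector $e^{-\pi T(f)/2}\zeta_0$ is a multiple of $\zeta_1$. \QED

\statement{Lemma 4}{For fixed $\ell$ and the choices made above, $c^{-1}\log|C|$ is the same for all nets $B$.}

\Proof We have $|C|=\kappa^{1/4}\Vert e^{-\pi T(f)/2}\zeta_0\Vert$. The second factor is computed in $\HH_c$ and is multiplicative under tensor products. We show that the same holds for $\kappa$.

The frame $f_1=\hat\gamma_*f_0$ agrees with $f$ on $Q_0\cup Q_2$. By the transformation law of $T$,
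\[
d\varphi_f/d\xi_{f_1}=U(\hat\gamma)DU(\hat\gamma)^*=e^{-2\pi(T(f_1)+c\,r_0)},
\]
where the Schwarzian term $r_0$ depends only on $\hat\gamma$. The Connes cocycle of $\xi_f$ relative to $\xi_{f_1}$ is therefore
\[
(\kappa\,e^{2\pi c\,r_0})^{-it}\,w_t,\qquad w_t=e^{2\pi itT(f)}\,e^{-2\pi itT(f_1)}.
\]
The expectation value of this cocycle in $\xi_{f_1}$ continues to $t=-i$ with the value $\xi_f(1)=1$. So $\kappa\,e^{2\pi c\,r_0}$ is the value at $t=-i$ of $m(t)=\xi_{f_1}(w_t)$.

Let $f_2$ be the frame that equals $f_1$ on $Q_1$ and $f$ elsewhere. Then
\[
w_t=\big(e^{2\pi itT(f)}e^{-2\pi itT(f_2)}\big)\big(e^{2\pi itT(f_2)}e^{-2\pi itT(f_1)}\big).
\]
The two factors implement diffeomorphisms supported in $\overline{Q_1}$ and $\overline{Q_3}$. So they lie in the two tensor factors of $M'$, and $m(t)$ is a product of two vacuum expectation values of Virasoro unitaries. It depends only on $c$ and is multiplicative.

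Thus $\log|C|$ is an additive function of $c$. For $c>1$ it is defined by the Virasoro nets, and it is a Borel function. Indeed, the modules $\HH_c$ have a common basis in which the inner product and the $L_n$ are polynomial in $c$, so the operators $T(f)$ form measurable fields. All quantities above arise from these by products of exponentials, limits and moments of spectral measures. An additive Borel function on $(1,\infty)$ is linear, and by additivity this extends to the remaining values of $c$. \QED

\noindent{\it Proof of Theorem 2:} Uniqueness holds because $\Delta^{1/4}\Lambda(\Aa)$ is dense. Two charts with the same conformal distance differ by an element of $G$, which preserves $\omega$, and by a pair of dilations, which preserves $\varphi$. So it suffices to treat one chart for each $\ell$.

By (\ref{dual}), $\alpha_{\gamma_1}\alpha_{\hat\gamma}=\beta_p$ for a chart $p$ with distance $\ell$. Apply Lemma~2(ii) to $\varphi_f$, $\xi_f$ and $\zeta_0$. By Lemma~3 and (\ref{Y}), we obtain (\ref{bstate}) with
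\begin{equation}\label{normC}
\Vert\Psi_p\Vert^2=|C|^{-4}\,\Tr e^{-2\ell'L_0}.
\end{equation}

By Lemma~4, one example determines $|C|$. For the $E_8$ net we have $M=N$, and $\varphi=\xi_N$ by Prop.~2. Lemma~1, applied to the pair $I,J$, then gives $\Vert\Psi_p\Vert^2=\Tr e^{-2\ell L_0}$. The character of this net is $j^{1/3}$, so $Z(2\ell)=Z(2\ell')$. Hence $|C|^{-4}=e^{c(\ell'-\ell)/12}$ for $c=8$, and therefore for all $c$. Inserted into (\ref{normC}), this yields $F(\ell)$. \QED

\section{The cluster limit}\label{sec5}

Let $p_x$ be the affine chart of $(I_0+x)\times(J_0-x)$, and put
\[
\omega_x=\omega\circ\beta_{p_x},\qquad\ell_x=\ell(I_0+x,J_0-x)\qquad(x\geq0).
\]
By (\ref{dist}),
\begin{equation}\label{ellx}
\lim_{x\to\infty}e^{\ell_x}/x^2=16/(|I_0|\,|J_0|).
\end{equation}
Let $H\geq0$ be the sum of the two conformal Hamiltonians of $W$. We read $Z_0\varphi(b)$ as $0$ when $Z_0=0$.

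\statement{Theorem 3}{(i) There is a unique positive measure $\nu$ on $[0,\infty)$ satisfying (\ref{nu}). Its support lies in the spectrum of $H$, and $Z_0=1/\varphi(1)$.\\[1mm]
(ii) For all $b\in\Aa$ and $x\geq0$,
\[
|\omega_x(b)-Z_0\varphi(b)|\;\leq\;\big(F(\ell_x)-Z_0\big)^{1/2}\;\Vert\Delta^{1/4}\Lambda(b)\Vert.
\]
For each $x$ the constant is the best possible, and it is $O(x^{-E_1})$. For every $E>E_1$ there is a $b\in\Aa$ for which the left side is not $O(x^{-E})$.\\[1mm]
(iii) If $Z_0>0$, then $\Aa=M$, and $\omega_x\to\omega_{2D}$ in norm with the bound (\ref{main}). If moreover $E_1>0$ is an atom of $\nu$, then $x^{E_1}(\omega_x-\omega_{2D})$ converges in norm to a nonzero functional.\\[1mm]
(iv) If $Z_0=0$, there is no sequence $x_n\to\infty$ such that $\omega_{x_n}(b)$ converges for all $b\in M$. If moreover $E_1>0$, there is no function $\lambda(x)$ such that $\lambda(x)\omega_x(b)\to\varphi(b)$ for all positive $b$ of finite weight.}

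\Proof (i) Let $\rho_s\in\Sigma$ contract both coordinates $v$ by $e^{-s}$. Apply (\ref{bdl2}) to the restriction of $W$ to the diagonal subgroup. Together with (\ref{bstate}), this gives
\begin{equation}\label{semi}
\Psi_{p\rho_s}=e^{-sH}\,\Psi_p.
\end{equation}
For each $\ell>0$ take a chart with $p_1^{-1}p_2(v)=-e^\ell/v$. Its distance is $\ell$, and its vector $\Psi^\ell$ depends only on $\ell$. Composition with $\rho_s$ replaces $\ell$ by $\ell+2s$, so $\Psi^{\ell+2s}=e^{-sH}\Psi^\ell$. Hence $e^{\ell E}$ times the spectral measure of $H$ in $\Psi^\ell$ is a measure $\nu$ that does not depend on $\ell$. It satisfies (\ref{nu}) by Thm.~2, and it is determined by its Laplace transform.

The kernel of $H$ consists of the $W$-invariant vectors. If $\varphi(1)=\infty$, it is zero by Thm.~1, and $Z_0=0$. Otherwise it is $\CC\Lambda(1)$, and $(\Psi_p,\Lambda(1))=\omega(1)=1$. So for every chart the component of $\Psi_p$ in the kernel is $\Lambda(1)/\varphi(1)$, and $Z_0=1/\varphi(1)$.

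(ii) Let $x_0$ be the distance of the center of $O_0$ from the boundary, and put $e^s=1+x/x_0$. The charts $p_x$ and $p_0\rho_s$ differ by an affine map of the time axis, so $\omega_x=\omega_0\circ\beta_{\rho_s}$. Let $\Psi^\perp$ be the component of $\Psi_{p_0}$ orthogonal to the kernel of $H$. By (\ref{semi}) and Thm.~2,
\begin{equation}\label{exact}
\omega_x(b)-Z_0\varphi(b)=\big(e^{-sH}\Psi^\perp,\Delta^{1/4}\Lambda(b)\big),\qquad\Vert e^{-sH}\Psi^\perp\Vert^2=F(\ell_x)-Z_0.
\end{equation}
Since $\Delta^{1/4}\Lambda(\Aa)$ is dense, this proves the inequality with its best constant.

The measure $\nu-Z_0\delta_0$ is nonzero, because $F(\ell)\to\infty$ as $\ell\to0$. By (\ref{nu}) and (\ref{ellx}), the constant is $O(x^{-E_1})$. For the same reason, $E_1$ is the bottom of the spectral support of $\Psi^\perp$, and it is an atom for $\Psi^\perp$ exactly when it is one for $\nu$.

The first expression in (\ref{exact}) is the Laplace transform in $s$ of a finite complex measure on $(0,\infty)$. If it is $O(e^{-sE})$, the Stieltjes transform of this measure extends analytically across $(0,E)$, so the measure vanishes there. If this happens for all $b\in\Aa$, then $\Psi^\perp$ has no spectrum in $(0,E)$, and $E\leq E_1$.

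(iii) We have
\[
\Vert\Delta^{1/4}\Lambda(b)\Vert^2\leq\Vert\Lambda(b)\Vert\,\Vert\Lambda(b^*)\Vert\leq\Vert b\Vert^2/Z_0.
\]
So (ii) gives (\ref{main}), and $F(\ell_x)\to Z_0$ by (\ref{nu}). If $E_1>0$ is an atom, then $e^{-s(H-E_1)}\Psi^\perp$ converges to a nonzero eigenvector of $H$, and (\ref{exact}) gives the last claim.

(iv) By (ii), $\omega_x(b)\to0$ on the $\sigma$-weakly dense subalgebra $\Aa$. A pointwise limit of a sequence of normal states is a normal state \cite[Cor.~III.5.2]{Tak}, and a normal state cannot vanish on $\Aa$.

Finally, suppose that $\lambda$ exists. Take $b\geq0$ with $0<\varphi(b)<\infty$, and define $x_n$ by $1+x_n/x_0=e^n$. By Prop.~1,
\[
\frac{\omega_{x_{n+1}}(b)}{\omega_{x_n}(b)}=\frac{\omega_{x_n}(\beta_{\rho_1}(b))}{\omega_{x_n}(b)}\;\longrightarrow\;\frac{\varphi(\beta_{\rho_1}(b))}{\varphi(b)}=1.
\]
For $E_1>0$ this contradicts the bound $\omega_{x_n}(b)=O(e^{-nE_1})$ of (ii). \QED

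\statement{Corollary 1}{For every conformal net $B=A$ with $c>0$, formula (\ref{mu}) holds. The correlations $\omega_x(b)$ converge for all $b\in B_+(O_0)$ if and only if $A$ is completely rational.}

\Proof Combine Thm.~3 with Prop.~2(ii) and $Z_0=\lim_{\ell\to\infty}F(\ell)$. Recall that $\mu_A<\infty$ is equivalent to complete rationality \cite{LX}. \QED

\statement{Corollary 2}{Let $A\subset B$ be as in \cite{LR09}, with $A$ diffeomorphism covariant and $c>0$. Then $E_1>0$, and $x^{E_1}\Vert\omega_x-\omega_{2D}\Vert$ has a finite nonzero limit. If $B=A$, then $E_1$ is twice the lowest nonzero eigenvalue of $L_0$ in the direct sum of the sectors of $A$.}

\Proof By the discussion after Prop.~2, $\varphi$ is finite and $\HH_{2D}$ is the Hilbert space of \cite{LR09}. This is a finite sum of tensor products of sectors of $A$. So $H$ has discrete spectrum, and $E_1$ is a positive atom of $\nu$. Now apply Thm.~3(iii). The last statement is proved in App.~\ref{appB}. \QED

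\section{Conclusion}

We have associated a 2D net and a vacuum weight with every boundary net satisfying (a)--(c). Shifting the boundary away acts on the boundary state by the semigroup of the 2D conformal Hamiltonian, and the norm of that state is given by the boundary partition function. The cluster limit thereby becomes a spectral question. Its existence is decided by the atom of $\nu$ at zero, and its speed by the bottom of the rest of the support.

Unlike \cite{LR09}, we need a stress-energy tensor, so nets that are only M\"obius covariant are not covered. For extensions of infinite index, (a)--(c) have to be checked in each case. Two questions remain open there and in the non-rational case. We have not shown that $Z_0>0$ forces $E_1>0$ outside the rational setting. And when $Z_0=E_1=0$, as for the $U(1)$ current, we do not know whether a rescaling of $\omega_x$ always converges to the vacuum weight.

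\appendix

\section{Nets that satisfy the assumptions}\label{appA}

For a conformal net, (a) and (b) are standard, and (c) is the theorem of Henriques and Tener \cite[Thm.~B]{HT}.

Let $A\subset B$ be as in \cite{LR09}, with $A$ diffeomorphism covariant. Then $\HH$ is a finite sum of sectors of $A$, and it carries a representation of $\DD$ generated by local unitaries of $A$ \cite{DFK}. The covariance of $B$ is \cite[Prop.~2]{LR09}, and the other local properties in (a) follow from relative locality. For (b), see \cite[Sect.~3]{LR04}.

To prove (c), let $\varepsilon:B(K)\to A(K)$ be the vacuum preserving expectation and $\lambda$ its index. Let $e$ project onto the vacuum sector of $A$. The map $\lambda\varepsilon-\id$ is completely positive. So on the algebraic tensor product of $B(K)$ and $B(L)'$ we have
\[
\omega\leq\lambda\,\omega',\qquad\omega'(b\otimes b')=\omega(\varepsilon(b)\,b').
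\]
Since $\varepsilon(b)\Omega=eb\,\Omega$, the proof of Lemma~1 applies to $\omega'$, with $e^{-\ell L_0}e$ in place of $e^{-\ell L_0}$. This operator is Hilbert--Schmidt by (c) for $A$. Thus $\omega'$ is normal. In the notation of Lemma~2, its density is $k^{1/4}Y'k^{1/4}$ with $Y'$ positive in $L^2$.

By domination, $\omega$ is normal as well, with density $k^{1/4}Yk^{1/4}$, where $Y=Y'^{1/2}aY'^{1/2}$ and $0\leq a\leq\lambda$. So $Y\in L^2$. The bilinear form in the proof of Lemma~1 is then Hilbert--Schmidt, and so is $e^{-\ell L_0}$ on $\HH$, for every $\ell>0$.

For the charged extensions in Sect.~\ref{sec2}, $B(I)$ is the crossed product of $A(I)$ by an automorphism of charge $R$ localized in $I$, and $\HH$ is the GNS space of the dual of the vacuum state. Property (a) follows as above, and (c) follows from the explicit character. In each charge sector the modular operator is a relative modular operator of $A(I)$, so (b) is the case $d_\sigma=1$ of (\ref{longo}) below.

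\section{The boundary state of a completely rational net}\label{appB}

Let $B=A$ be completely rational, with sectors $\sigma$ of dimension $d_\sigma$ on the spaces $\HH_\sigma$. We claim that
\begin{equation}\label{Smatrix}
F(\ell)=\mu_A^{-1/2}\sum_\sigma d_\sigma\;\mathrm{Tr}_{\HH_\sigma}\,e^{-2\ell L_0}.
\end{equation}
This identifies $\nu$ and completes the proof of Cor.~2. It also shows that the vacuum character of every completely rational conformal net transforms under $t\mapsto4\pi^2/t$ by the vacuum row $d_\sigma/\sqrt{\mu_A}$ of the statistics $S$-matrix.

We identify $M$ with $B_+(I\times J)$, where $\ell(I,J)=\ell$. For each sector, choose $\sigma$ localized in $I$, a conjugate $\bar\tau$ localized in $J$, and an isometry $r\in\Hom(\id,\sigma\bar\tau)$. One has $\mu(rr^*)=d_\sigma^{-2}$ \cite{ILP}. By \cite[Sect.~3]{LR09}, $\HH_{2D}=\bigoplus_\sigma\HH_\sigma\otimes\HH_{\bar\tau}$, and $W$ acts by the M\"obius representations of the sectors. For $a_1\in A(I)$ and $a_2\in A(J)$,
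\[
b=d_\sigma\,r^*a_1a_2\qquad\hbox{has}\qquad\Lambda(b)=\varphi(1)^{1/2}\;a_1\Omega\otimes a_2\Omega.
\]

Write $r=u\bar r$, where $\bar\sigma$ is a conjugate localized in $I$, $\bar r\in\Hom(\id,\bar\sigma\sigma)$ is an isometry, and $u\in\Hom(\bar\sigma,\bar\tau)$ is unitary. Since $\bar\tau(a_1)=a_1$,
\[
\omega(b)=d_\sigma^{1/2}\,\big(S\,a_1\Omega\,,\,u^*a_2\Omega\big),\qquad S\,a\Omega:=d_\sigma^{1/2}\,\bar\sigma(a^*)\,\bar r\,\Omega\quad(a\in A(I)).
\]

Let $\Delta_{\sigma,I}$ be defined by the dilations of $I$ in the sector $\sigma$, and let $\Phi_\sigma=\bar r^*\bar\sigma(\cdot)\bar r$ be the left inverse of $\sigma$. Longo's formula \cite{L97} states that
\begin{equation}\label{longo}
\Delta_{\sigma,I}=d_\sigma\;\frac{d(\omega\circ\Phi_\sigma)}{d(\omega|_{A(I)'})}.
\end{equation}
So the closure of $S$ is $j\Delta_{\sigma,I}^{1/2}$, with $j$ antilinear and isometric. By the conjugate equations, $S^{-1}$ is the analogous operator for $\bar\sigma$. Hence $j$ is antiunitary, and $j\Delta_{\sigma,I}j^{-1}=\Delta_{\bar\sigma,I}^{-1}$. It follows that
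\[
\omega(b)=d_\sigma^{1/2}\,\big(j\,\Delta_{\sigma,I}^{1/4}a_1\Omega\,,\,(\Delta_{\bar\sigma,I'}^{1/4}\Delta_{\bar\sigma,J}^{-1/4})\,u^*\Delta_{\bar\tau,J}^{1/4}a_2\Omega\big).
\]
By (\ref{bdl1}), the component of the boundary state in $\HH_\sigma\otimes\HH_{\bar\tau}$ has squared norm $\varphi(1)^{-1}d_\sigma\,\mathrm{Tr}_{\HH_{\bar\sigma}}e^{-2\ell L_0}$. Summing over the sectors, and using Thm.~2 and Prop.~2(ii), we obtain (\ref{Smatrix}).

\begin{thebibliography}{99}\small

\bibitem{AL} I. Affleck, A.W.W. Ludwig, Universal noninteger ``ground-state degeneracy'' in critical quantum systems, Phys. Rev. Lett. 67 (1991) 161.

\bibitem{BKL} M. Bischoff, Y. Kawahigashi, R. Longo, Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case, arXiv:1410.8848.

\bibitem{BDL} D. Buchholz, C. D'Antoni, R. Longo, Nuclearity and thermal states in conformal field theory, Commun. Math. Phys. 270 (2007) 267.

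\bibitem{C} J.L. Cardy, Boundary conditions, fusion rules and the Verlinde formula, Nucl. Phys. B 324 (1989) 581.

\bibitem{CDIT} S. Carpi, S. Del Vecchio, S. Iovieno, Y. Tanimoto, Positive energy representations of Sobolev diffeomorphism groups of the circle, Anal. Math. Phys. 11 (2021) 12.

\bibitem{CKL} S. Carpi, Y. Kawahigashi, R. Longo, How to add a boundary condition, Commun. Math. Phys. 322 (2013) 149.

\bibitem{Co} A. Connes, On the spatial theory of von Neumann algebras, J. Funct. Anal. 35 (1980) 153.

\bibitem{DFK} C. D'Antoni, K. Fredenhagen, S. K\"oster, Implementation of conformal covariance by diffeomorphism symmetry, Lett. Math. Phys. 67 (2004) 239.

\bibitem{DLR} C. D'Antoni, R. Longo, F. R\u{a}dulescu, Conformal nets, maximal temperature and models from free probability, J. Operator Theory 45 (2001) 195.

\bibitem{DX} C. Dong, F. Xu, Conformal nets associated with lattices and their orbifolds, Adv. Math. 206 (2006) 279.

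\bibitem{GL} S. Goldstein, J.M. Lindsay, Markov semigroups KMS-symmetric for a weight, Math. Ann. 313 (1999) 39.

\bibitem{Gui} B. Gui, Minkowskian open/closed conformal field theory possibly without vacuum: the Cardy case, arXiv:2606.30928.

\bibitem{HT} A.G. Henriques, J.E. Tener, A genus zero functorial CFT associated to the vacuum sector of a conformal net, arXiv:2608.24437.

\bibitem{ILP} M. Izumi, R. Longo, S. Popa, A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, J. Funct. Anal. 155 (1998) 25.

\bibitem{Jia} H.F. Jia, Vacuum correlation measures as CFT partition functions, arXiv:2611.34922.

\bibitem{KL} Y. Kawahigashi, R. Longo, Noncommutative spectral invariants and black hole entropy, Commun. Math. Phys. 257 (2005) 193.

\bibitem{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Commun. Math. Phys. 219 (2001) 631.

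\bibitem{Ko} H. Kosaki, Extension of Jones' theory on index to arbitrary factors, J. Funct. Anal. 66 (1986) 123.

\bibitem{L97} R. Longo, An analogue of the Kac--Wakimoto formula and black hole conditional entropy, Commun. Math. Phys. 186 (1997) 451.

\bibitem{L08} R. Longo, Real Hilbert subspaces, modular theory, $SL(2,\RR)$ and CFT, in: Von Neumann Algebras in Sibiu, Theta (2008).

\bibitem{LR04} R. Longo, K.-H. Rehren, Local fields in boundary conformal QFT, Rev. Math. Phys. 16 (2004) 909.

\bibitem{LR09} R. Longo, K.-H. Rehren, How to remove the boundary in CFT -- an operator algebraic procedure, Commun. Math. Phys. 285 (2009) 1165; arXiv:0712.2140.

\bibitem{LX} R. Longo, F. Xu, Topological sectors and a dichotomy in conformal field theory, Commun. Math. Phys. 251 (2004) 321.

\bibitem{Tak} M. Takesaki, Theory of Operator Algebras I, II, Springer.

\bibitem{Te} M. Terp, $L^p$ spaces associated with von Neumann algebras, Copenhagen notes (1981); Interpolation spaces between a von Neumann algebra and its predual, J. Operator Theory 8 (1982) 327.

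\bibitem{Xu} F. Xu, Mutual information and the global index for conformal nets, arXiv:2612.01718.

\end{thebibliography}

\end{document}
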